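\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fj}{\mathfrak i}
\newcommand{\frf}{\mathfrak f\mathfrak r\mathfrak f}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\odd}{\mathrm{odd}}

\begin{document}
\title[Generalized dimension subgroups and derived functors]{The generalized dimension subgroups $F\cap(1+\mathfrak{frf}+\mathfrak f^n)$ and derived functors}
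\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\cong F/R$ be a free presentation of an arbitrary group. For every $n\geq 3$, the quotient of $F\cap(1+\frf+\ff^n)$ by $[R,R,F]\gamma_n(F)$ is shown to be periodic, and its odd part is identified in terms of a derived functor and the $n$th dimension quotient of $G$. At the prime $2$ the identification holds up to groups of exponent dividing $4$, and the dependence on the presentation is determined exactly.
\end{abstract}
\maketitle

\noindent MSC2020: 18A30, 18G10, 20C05, 20C07, 20F14

\section*{Introduction}

Fix a free presentation $G\cong F/R$ of a group. Write $\ff$ and $\fg$ for the augmentation ideals of $\Z[F]$ and $\Z[G]$, and $\fr$ for the kernel of $\Z[F]\to\Z[G]$. The {\it generalized dimension subgroups} attached to an ideal $\fa$ of $\Z[F]$ are the groups $D(n,\fa):=F\cap(1+\fa+\ff^n)$. The choice $\fa=\fr$ gives the preimage of the dimension subgroup $D_n(G)=G\cap(1+\fg^n)$. This paper concerns the quotients
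$$
Q_n=Q_n(F,R):=\frac{D(n,\frf)}{[R,R,F]\gamma_n(F)},\qquad n\geq 3 .
$$
Mikhailov and Passi \cite{MP1} proved that $Q_4\cong L_1\SP^3(G_{ab})$ when $G_{ab}$ has no $2$-torsion. Here $L_1\SP^3$ is the first Dold--Puppe derived functor of the symmetric cube. They later obtained the functors $L_1\SP^k(G_{ab})$ from other ideals \cite{MP2}. These results compute within a single lower central factor of $F$, which is no longer possible for $Q_n$ with $n\geq5$. For the ideal $\fr\ff$, Mikhailov \cite{M} has recently shown that $D(n,\fr\ff)/\gamma_2(R)\gamma_n(F)$ is independent of the presentation for all $n$. Our purpose is to treat $\frf$ for all $n$ and all $G$.

In Section 1 we use the involution $g\mapsto g^{-1}$ of the group ring to compare $Q_n$ with two functors of $G$. The comparison is exact up to three groups of exponent dividing $4$ (Theorem \ref{four}), and the constant $4$ cannot be lowered (Proposition \ref{sharp}). The same constant is familiar from the untruncated group $F/[R,R,F]$. Its torsion was discovered by C.~K.~Gupta \cite{CKG} and has exponent dividing $4$ by a theorem of Kuz'min; see \cite{Kuzmin}, \cite{Stohr}. For $R=\gamma_2(F)$ its lower central factors are described in \cite{GHL}.

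Section 2 contains the main result, Theorem \ref{main}. The group $Q_n$ is periodic, and there is a natural short exact sequence
$$
\left(\frac{L_1P_n(G)}{\fg\,L_1P_{n-2}(G)\,\fg}\right)^{-}_{\odd}
\hookrightarrow (Q_n)_{\odd}\twoheadrightarrow
\left(\frac{D_n(G)}{\gamma_n(G)}\right)_{\odd}.
$$
Here $L_1P_n$ is the first derived functor of $P_n(G)=\Z[G]/\fg^n$, computed with resolutions that respect the lower central series. The superscript selects the skew elements, and the subscript the elements of odd order. The left-hand term is assembled from subquotients of $L_1\SP^3,\ L_1\SP^5,\dots$, evaluated on the lower central factors of $G$. For $n=4$ we also give an exact result at the prime $2$: for every $G$ the sequence
$$
0\to L_1\SP^3(G_{ab})\to Q_4\to \Tor(G_{ab},\Z/2)\otimes F_{ab}\to \SP^3(G_{ab})
$$
is exact (Theorem \ref{n4}). As an application of the main result, if $G=(\Z/p)^d$ with $p$ an odd prime, then $Q_n\cong L_1\SP^3(G)$ for $4\leq n\leq p+2$, and $Q_n=1$ for $n\geq p+3$ (Theorem \ref{elem}).

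In Section 3 we find the exact condition under which $Q_n$ depends on $G$ alone. It is the vanishing of the Tate cohomology group $\widehat H^0(\Z/2,\,\fg/\fg^{n-2})$, and in that case $Q_n=\varprojlim F/[R,R,F]\gamma_n(F)$ (Theorem \ref{limit}). For $n=4$ this condition is the hypothesis of \cite{MP1}. For $n=5$ it fails even for $G=\Z^2$, so no functor of $G$ describes $Q_n$ integrally. We do not compute the three groups of exponent dividing $4$. Thus, for $n\geq 5$, the $2$-component of the limit is not identified here with a derived functor.

Standard facts on free group rings and on derived functors can be found in \cite{Gupta} and \cite{DP} respectively.

\section{Generalized dimension subgroups}

Throughout, $n\geq3$ and $X$ is a basis of $F$. We write $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$, $H'=[H,H]$, and
$$K_n=[R,R,F]\gamma_n(F),\qquad R_j=R\cap\gamma_j(F).$$
Let $a\mapsto a^*$ be the linear extension of $g\mapsto g^{-1}$ to a group ring. For an abelian group $B$ with an involution, put $B^-=\{b\in B\mid b^*=-b\}$.

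The elements $x-1$, $x\in X$, form a basis of $\ff$ as a left and as a right module. Hence, for every two-sided ideal $\fa$,
\begin{equation}\label{faf}
\ff\fa\ff=\bigoplus_{x,x'\in X}(x-1)\,\fa\,(x'-1),
\end{equation}
with uniquely determined coefficients. In particular,
\begin{equation}\label{inter}
\frf\cap\ff^n=\ff(\fr\cap\ff^{n-2})\ff .
\end{equation}
The ideal $\frf$ contains $\fr^2\ff+\ff\fr^2$, and so $K_n\leq D(n,\frf)\leq\gamma_3(F)$.

We shall use the ideals
$$
\fr(m)=\sum_{\substack{i+j+k=m\\ i,k\geq0,\ j\geq1}}\ff^i(R_j-1)\ff^k,\qquad m\geq1,\quad \ff^0=\Z[F],
$$
which come from Sjogren's work on dimension subgroups (\cite{Sjogren}; see also \cite{Gupta}). Set
$$
\Pi_m(G)=\frac{\fr\cap\ff^m}{\fr(m)},\qquad
\Sigma_n(G)=\frac{\fr\cap\ff^n}{\fr(n)+\ff(\fr\cap\ff^{n-2})\ff}.
$$
Multiplication induces a map $\fg\otimes\Pi_{n-2}(G)\otimes\fg\to\Pi_n(G)$ with cokernel $\Sigma_n(G)$.

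\begin{lemma}\label{functor}
$\Pi_m$ and $\Sigma_n$ are functors from groups to abelian groups with involution.
\end{lemma}

\begin{proof}
A homomorphism $F/R\to \tilde F/\tilde R$ lifts to $F\to\tilde F$. Two lifts $\alpha,\beta$ agree modulo $\tilde\fr$ on $\Z[F]$. Changing one factor at a time, we get
$$(\alpha-\beta)(\ff^m)\subseteq\sum_i\tilde\ff^{\,i}\,\tilde\fr\,\tilde\ff^{\,m-1-i}\subseteq\tilde\fr(m).$$
So the induced maps do not depend on the lift.
\end{proof}

Put $\fb=\frf+\fr(n)$. By (\ref{inter}), $\Sigma_n(G)$ is the image of $\fr\cap\ff^n$ in $\fr/\fb$.

\begin{theorem}\label{four}
Let $\eta:Q_n\to D_n(G)/\gamma_n(G)$ be induced by $F\to G$. The rule $w\mapsto w-1+\fb$, for $w\in R\cap D(n,\frf)$, defines a natural homomorphism
$$\kappa:\ker\eta\to\Sigma_n(G)^-.$$
Each of the groups $\ker\kappa$, $\coker\kappa$, $\coker\eta$ has exponent dividing $4$.
\end{theorem}

The proof rests on two lemmas. The first one produces group elements from skew elements of $\fr$.

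\begin{lemma}\label{skew}
For every $a\in\fr$ there are $r\in R$ and $z\in R'$ such that, modulo $\frf$,
$$2(a-a^*)\equiv r-r^{-1}+z-1,\qquad r^2z\equiv1+2(a-a^*)r .$$
\end{lemma}

\begin{proof}
All congruences are modulo $\frf$, which contains $\fr^3$. For $r\in R$ put $\lambda(r)=r-r^{-1}$, so that $\lambda(r)\equiv2(r-1)-(r-1)^2$. For $r,s\in R$ this gives
$$\lambda(rs)-\lambda(r)-\lambda(s)\equiv(r-1)(s-1)-(s-1)(r-1)\equiv[r,s]-1 .$$
Also $\lambda(r^{-1})=-\lambda(r)$, and $z\mapsto z-1$ is a homomorphism $R'\to\fr/\frf$. Therefore the classes $\lambda(r)+z-1$ form an additive subgroup of $\fr/\frf$. It is thus enough to prove the first congruence for $a=(r-1)g$ with $r\in R$, $g\in F$. In that case
\begin{align*}
a-a^*&\equiv\lambda(r)+(r-1)(g-1)+(g^{-1}-1)(r-1),\\
\lambda(r^g)=g^{-1}\lambda(r)g&\equiv\lambda(r)+2(r-1)(g-1)+2(g^{-1}-1)(r-1),
\end{align*}
and so $2(a-a^*)\equiv\lambda(r)+\lambda(r^g)$ lies in the subgroup. The second congruence follows from the first, because $r^2=1+\lambda(r)r$ and $r^2(z-1)\equiv(z-1)r$.
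\end{proof}

\begin{lemma}\label{transfer}
If $w\in R$ and $w-1\in\fb$, then $w^4\in[R,R,F]R_n$.
\end{lemma}

\begin{proof}
Let $E=R/[R,R,F]R_n$. The group $F$ acts on $E$ by conjugation and fixes $E'$ pointwise. In particular, $E$ has class at most two and its commutator is bimultiplicative. Hence the set $E\times E'$ is a group under
$$(r,z)(s,z')=(rs,\,zz'[s,r]).$$
The pairs $(z,z^{-2})$, $z\in E'$, form a central subgroup. The quotient $W$ by this subgroup is abelian, since
$$(r,1)(s,1)=(s,1)(r,1)([r,s],[r,s]^{-2}).$$
Write $W$ additively, and let $\ell(r)$ and $c(z)$ be the classes of $(r,1)$ and $(1,z)$. Conjugation in the first coordinate makes $W$ a right $\Z[F]$-module. For $r,s\in R$, $z\in R'$ and $g\in F$ we have
\begin{gather*}
\ell(rs)=\ell(r)+\ell(s)+c([r,s]),\qquad \ell(z)=2c(z),\qquad c(z)g=c(z),\\
\ell(r)g=\ell(r^g),\qquad \ell(r)s=\ell(r)+2c([r,s]).
\end{gather*}

The additive group $\fr$ is generated by the differences $rg-g$, subject to the relations $rsg-g=(rsg-sg)+(sg-g)$. The formulas above give
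$$\ell(rs)(1+g)=\ell(r)(1+sg)+\ell(s)(1+g),$$
both sides being equal to $(\ell(r)+\ell(s))(1+g)+2c([r,s])$. So there is an additive map
$$\tau:\fr\to W,\qquad \tau((r-1)g)=\ell(r)(1+g).$$
For $f,g\in F$ we have $f(r-1)g=(r^{f^{-1}}-1)fg$, whose image is $\ell(r)(f^{-1}+g)$. Thus, with $\varepsilon$ the augmentation,
\begin{equation}\label{tau}
\tau(b(r-1)b')=\ell(r)\bigl(\varepsilon(b')b^*+\varepsilon(b)b'\bigr),\qquad b,b'\in\Z[F].
\end{equation}
In particular, $\tau(\frf)=0$.

Let $W_j$ be the subgroup generated by $\ell(R_j)$ and $c(R'\cap R_j)$. The identity $\ell(r)(g-1)=\ell([r,g])+c([r,[r,g]])$ shows that $W_j\ff\subseteq W_{j+1}$. By (\ref{tau}), $\tau(\fr(n))\subseteq W_n=0$. Hence $\tau(\fb)=0$.

For $w$ as in the statement, it follows that $\ell(w^2)=2\ell(w)=\tau(w-1)=0$. This means that $(w^2,1)=(z,z^{-2})$ for some $z\in E'$. Therefore $w^4=1$ in $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
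Write $D=D(n,\frf)$. Since $\gamma_n(F)\leq D$,
$$\ker\eta=(R\cap D)\gamma_n(F)/K_n\cong(R\cap D)/[R,R,F]R_n .$$
If $w\in R\cap D$, then $w-1\in\frf+(\fr\cap\ff^n)$, so $\kappa(w)\in\Sigma_n(G)$. The map $\kappa$ is a homomorphism because $\fr\ff^n\subseteq\fb$, and it vanishes on $[R,R,F]R_n$. Moreover $\kappa(w)^*=\kappa(w^{-1})=-\kappa(w)$. The assertion about $\ker\kappa$ is Lemma \ref{transfer}.

Suppose that $a\in\fr\cap\ff^n$ represents an element of $\Sigma_n(G)^-$, and take $r,z$ from Lemma \ref{skew}. Then $r^2z\in R\cap D$. Since $\ff^n\fr\subseteq\fb$, we have
$$\kappa(r^2z)=2(a-a^*)+\fb=4a+\fb .$$
So $4$ annihilates $\coker\kappa$.

Finally, let $v\in F$ map into $D_n(G)$, and choose $a\in\fr$ with $v-1-a\in\ff^n$. We compute in the ring $\Z[F]/(\frf+\ff^n)$, where the image $J$ of $\fr$ satisfies $J^3=0$. There $a-a^*=v-v^{-1}$, so Lemma \ref{skew} provides $r\in R$, $z\in R'$ with
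$$2(v-v^{-1})=r-r^{-1}+z-1,\qquad r^2z=1+2(v-v^{-1})r .$$
Read modulo $J^2$, the first equation says that $2(v^2-r)\in J^2$. As $v+v^{-1}-2\in J^2$, we also have
$$v^4=1+(v-v^{-1})(v+v^{-1})v^2=1+2(v-v^{-1})v^2 .$$
Hence $v^4-r^2z=(v-v^{-1})\cdot2(v^2-r)\in J^3=0$. Thus $v^4(r^2z)^{-1}$ lies in $D$, and it has the same image in $G$ as $v^4$.
\end{proof}

Elements of order four are known to occur in $F/[R,R,F]$ (see \cite{Stohr}). We use one to show that the bound is attained.

\begin{proposition}\label{sharp}
Let $F$ be free on $x,y$, and let $R=F^2$, so that $G=(\Z/2)^2$. For all large $n$, the group $\ker\kappa$ contains an element of order $4$.
\end{proposition}

\begin{proof}
View $F$ as the fundamental group of a sphere with three punctures. The covering corresponding to $R$ is a sphere with six punctures. Hence $R_{ab}$ is generated by the classes $a_1,a_2,b_1,b_2,c_1,c_2$ of
$$x^2,\quad (x^2)^y,\quad y^2,\quad (y^2)^x,\quad (xy)^2,\quad (yx)^2,$$
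with the single relation $c_1+c_2=a_1+a_2+b_1+b_2$. The element $x$ fixes the $a_i$ and transposes the other two pairs; $y$ fixes the $b_i$ and transposes the other two pairs.

It follows that $R'/[R,R,F]=\Lambda^2(R_{ab})_G$ is generated by $u_1=a_1\wedge b_1$, $u_2=a_1\wedge c_1$, $u_3=b_1\wedge c_1$ and $a_1\wedge a_2$, $b_1\wedge b_2$, $c_1\wedge c_2$. The defining relations say that the last three are annihilated by $2$ and equal $2(u_2-u_1)$, $2(u_3+u_1)$, $-2(u_2+u_3)$ respectively. So this group is $\Z\oplus(\Z/4)^2$.

Let $h\in R'$ represent an element of order $4$. The map $z\mapsto z-1$ is a homomorphism from $R'/[R,R,F]$ to $\ff^2/\frf$, which is torsion-free by (\ref{faf}). Thus $h-1\in\frf$, and $hK_n\in\ker\kappa$ for every $n$. The finitely generated nilpotent group $R/[R,R,F]$ has no odd torsion, so it is residually a finite $2$-group \cite{Gruenberg}. It is normal of index $4$ in $F/[R,R,F]$, which therefore has the same property. Hence $h^2\notin K_n$ for large $n$.
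\end{proof}

\section{Derived functors}

For a functor $T$ on abelian groups, the Dold--Puppe derived functors are $L_iT(A)=\pi_iT(A_\bullet)$, where $A_\bullet$ is any simplicial free abelian resolution of $A$ \cite{DP}. We need a version for filtered groups. Related simplicial methods are applied to dimension quotients in \cite{HMP} and \cite{BP}.

A {\it filtered group} is a group $\Gamma$ with a series $\Gamma=\Gamma^{(1)}\geq\Gamma^{(2)}\geq\cdots$ such that $[\Gamma^{(i)},\Gamma^{(j)}]\leq\Gamma^{(i+j)}$. Let $\gr\Gamma$ be its graded Lie ring. Let $\Delta_m(\Gamma)$ be the ideal generated by the products $(g_1-1)\cdots(g_s-1)$ with $g_i\in\Gamma^{(j_i)}$ and $\sum j_i\geq m$. Put
$$P_m(\Gamma)=\Z[\Gamma]/\Delta_m(\Gamma),\qquad U_w(\Gamma)=\Delta_w(\Gamma)/\Delta_{w+1}(\Gamma).$$
The groups $F$ and $G$ carry their lower central series, so $P_m(G)=\Z[G]/\fg^m$.

A {\it weighted free group} is a free group whose basis elements have positive integer weights, filtered by the smallest series in which each generator of weight $j$ lies in $\Gamma^{(j)}$. For such a group, $\gr\Gamma$ is the free Lie ring on the weighted basis, and $\bigoplus_wU_w(\Gamma)$ is its enveloping ring (\cite{Lazard}, Chapter I). The involution induces the anti-automorphism of the enveloping ring that is $-1$ on $\gr\Gamma$. The Poincar\'e--Birkhoff--Witt theorem therefore gives natural finite filtrations of the $U_w(\Gamma)$, and so of $P_m(\Gamma)$, with factors
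\begin{equation}\label{pbw}
\SP^k(\gr\Gamma)_w,\qquad 0\leq k\leq w<m,
\end{equation}
on which the involution acts as $(-1)^k$. The subscript $w$ denotes the component of total weight $w$.

A {\it resolution} of $G$ is a simplicial filtered group $\Gamma_\bullet$ with weighted free terms and $\Gamma_0=F$, such that
$$\pi_0\Gamma^{(j)}_\bullet=\gamma_j(F)/R_j=\gamma_j(G),\qquad \pi_i\Gamma^{(j)}_\bullet=1\quad(i,j\geq1).$$
To construct one, start with the constant simplicial group $F$ and attach a $1$-cell of weight $j$ killing each element of each $R_j$. Then, for $q=2,3,\dots$, attach a $q$-cell of weight $j$ killing each Moore cycle in $\Gamma^{(j)}_{q-1}$. Degeneracies of a cell are given the weight of that cell. This construction is functorial in the presentation. For any resolution, the homotopy exact sequence shows that $\gr_j\Gamma_\bullet$ is a simplicial free abelian resolution of $\gr_jG=\gamma_j(G)/\gamma_{j+1}(G)$. Define
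$$L_1P_m(G):=\pi_1P_m(\Gamma_\bullet).$$

\begin{proposition}\label{hopf}
$(i)$ There is a natural isomorphism $L_1P_m(G)\cong\Pi_m(G)$, compatible with the involution and with multiplication by $\ff$ on either side. In particular, $L_1P_m(G)$ depends only on $G$.

$(ii)$ $L_1P_m(G)$ has a finite filtration whose factors are subquotients of the groups $L_1\SP^k(\gr G)_w$, $2\leq k\leq w<m$, with the involution acting as $(-1)^k$. In particular, $L_1P_m(G)$ is periodic.
\end{proposition}

\begin{proof}
(i) The simplicial set $\Gamma_\bullet$ is weakly equivalent to the discrete set $G$. So $\Z[\Gamma_\bullet]$ has homotopy $\Z[G]$, concentrated in degree zero, and the connecting map gives
$$\pi_1P_m(\Gamma_\bullet)\cong\ker\{\pi_0\Delta_m(\Gamma_\bullet)\to\Z[G]\}.$$
Since $\pi_0\Delta_m(\Gamma_\bullet)=\ff^m/(d_0-d_1)\Delta_m(\Gamma_1)$, we must show that $(d_0-d_1)\Delta_m(\Gamma_1)=\fr(m)$.

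For $g\in\Gamma_1^{(j)}$ we have $d_0g-d_1g\in(R_j-1)\Z[F]$. Changing one factor at a time in a product gives the inclusion $\subseteq$. Conversely, every $r\in R_j$ equals $d_0g$ for some $g\in\Gamma_1^{(j)}$ with $d_1g=1$. Then
$$b(r-1)b'=(d_0-d_1)\bigl(s_0(b)(g-1)s_0(b')\bigr),\qquad b\in\ff^i,\ b'\in\ff^k,$$
which gives the other inclusion. The compatibilities follow from the naturality of the connecting map, and the last assertion from Lemma \ref{functor}.

(ii) Apply $\pi_1$ to the filtration with factors (\ref{pbw}). The factors with $k\leq1$ contribute nothing. The groups $L_1\SP^k(A)$ are periodic, since $A_\bullet\otimes\mathbb Q$ is homotopy equivalent to a constant simplicial vector space.
\end{proof}

If $G$ is abelian, the factors $\SP^k(\gr\Gamma_\bullet)_w$ with $k<w$ are contractible, and $\Gamma_\bullet$ may be replaced by $\gr_1\Gamma_\bullet$. In that case $L_1P_m(G)$ is the usual Dold--Puppe derived functor of $P_m$.

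A periodic nilpotent group $H$ is the direct product of its primary components. We denote by $H_{\odd}$ the product of the odd ones. We can now prove the main result.

\begin{theorem}\label{main}
For every group $G$, every free presentation $G\cong F/R$ and every $n\geq3$, the group $Q_n$ is periodic, and there is a natural short exact sequence
$$
\left(\frac{L_1P_n(G)}{\fg\,L_1P_{n-2}(G)\,\fg}\right)^{-}_{\odd}
\hookrightarrow
\left(\frac{D(n,\frf)}{[R,R,F]\gamma_n(F)}\right)_{\odd}
\twoheadrightarrow
\left(\frac{D_n(G)}{\gamma_n(G)}\right)_{\odd}.
$$
The first map is an isomorphism on $p$-components for every odd prime $p\geq n-1$. If $G_{ab}$ is periodic and has no $2$-torsion, the subscripts may be omitted.
\end{theorem}

\begin{proof}
By Proposition \ref{hopf}, the quotient on the left is $\Sigma_n(G)$, and it is periodic. By Sjogren's theorem \cite{Sjogren}, $D_n(G)/\gamma_n(G)$ has finite exponent, divisible only by primes $\leq n-2$. Theorem \ref{four} now shows that the nilpotent group $Q_n$ is periodic. It also shows that, on odd parts, $\eta$ is onto and $\kappa$ is bijective. This proves everything except the last assertion.

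Suppose that all elements of $G_{ab}$ have odd order. Then the same holds for $\gr G$, for $G/\gamma_n(G)$, and, by Proposition \ref{hopf}(ii), for $\Sigma_n(G)$. Given $x_1,\dots,x_j\in F$ with $j\geq3$, choose an odd $h$ with $x_1^h,x_2^h\in RF'$. Then $[x_1,\dots,x_j]^{h^2}\in[R,R,F]\gamma_{j+1}(F)$. So all elements of $\gamma_3(F)/K_n$ have odd order, and this group contains $Q_n$.
\end{proof}

The right-hand term cannot be dropped when $n\geq5$: Tursunbaev (\cite{T}, Theorem 1.2) shows that every abelian group annihilated by $\operatorname{lcm}(1,\dots,n-2)$ is an $n$th dimension quotient.

For $n=4$ we can account for the prime $2$ completely. The isomorphism of \cite{MP1} is the case $\Tor(G_{ab},\Z/2)=0$ of the next result.

\begin{theorem}\label{n4}
For every free presentation $G\cong F/R$ there is a natural exact sequence
$$0\to L_1\SP^3(G_{ab})\to Q_4\to\Tor(G_{ab},\Z/2)\otimes F_{ab}\to\SP^3(G_{ab}).$$
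The last map sends $\alpha\otimes v$ to $\alpha\bar v^2$, where $\bar v$ is the image of $v$ in $G_{ab}$.
\end{theorem}

\begin{proof}
Let $V=F_{ab}$, let $\bar R$ be the image of $R$ in $V$, and let $A=V/\bar R$. The map
$$\phi:[a,b,c]\mapsto a\otimes bc-b\otimes ac$$
identifies $\gamma_3(F)/\gamma_4(F)$ with the kernel of $V\otimes\SP^2(V)\twoheadrightarrow\SP^3(V)$. The Koszul complex
$$\Lambda^2(\bar R)\otimes V\to\bar R\otimes\SP^2(V)\to\SP^3(V)$$
has $H_1=L_1\SP^3(A)$ and $H_0=\SP^3(A)$ \cite{Kock}, and the image of its first map is $\phi(K_4/\gamma_4(F))$. This gives the exact sequence, due to Mikhailov and Passi \cite{MP2},
\begin{equation}\label{mp}
0\to L_1\SP^3(A)\to\gamma_3(F)/K_4\xrightarrow{\ \phi\ }A\otimes\SP^2(V)\to\SP^3(A)\to0 .
\end{equation}

The group $Q_4$ is the kernel of the map
$$\gamma_3(F)/K_4\to\ff^3/(\frf+\ff^4)=V\otimes A\otimes V,\qquad [a,b,c]\mapsto abc-bac-cab+cba .$$
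After the middle factor is moved to the front, this map becomes $-(1\otimes\nu)\phi$, where $\nu:\SP^2(V)\to V\otimes V$ is given by $\nu(bc)=b\otimes c+c\otimes b$. In terms of a basis $\{v_i\}$ of $V$, the kernel of $1\otimes\nu$ consists of the sums $\sum\alpha_i\otimes v_i^2$ with $2\alpha_i=0$. So $\alpha\otimes v\mapsto\alpha\otimes v^2$ is a natural isomorphism from $\Tor(A,\Z/2)\otimes V$ onto this kernel. Restricting (\ref{mp}) to the kernel and its preimage $Q_4$ gives the result.
\end{proof}

In the next degree the second lower central factor of $G$ enters.

\begin{corollary}\label{n5}
Let $A=\gr_1G$, $B=\gr_2G$ and $H=L_1\SP^3(\gr G)_4$. Then $H$ is an extension
$$L_1\SP^2(A)\otimes B\hookrightarrow H\twoheadrightarrow\Tor(\SP^2(A),B),$$
and, after inverting $2$, there is a natural exact sequence
\begin{multline*}
L_2\SP^3(A)\oplus\bigl(A\otimes L_1\SP^2(A)\otimes A\bigr)\to H\to Q_5\\
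\to L_1\SP^3(A)\to\SP^2(A)\otimes B .
\end{multline*}
\end{corollary}

\begin{proof}
The first assertion is the K\"unneth formula for $\SP^2(\gr_1\Gamma_\bullet)\otimes\gr_2\Gamma_\bullet$. Replacing $R$ by $R\gamma_3(F)$ changes neither $K_5$ nor $\frf+\ff^5$. So we may assume that $\gamma_3(G)=1$. Then $D_5(G)\leq D_3(G)=1$, and $\gr_j\Gamma_\bullet$ is contractible for $j\geq3$.

Invert $2$ and omit $\Gamma_\bullet$ from the notation. From (\ref{pbw}) we obtain
\begin{gather*}
\pi_iP_4^-=L_i\SP^3(A)\ \ (i\geq1),\qquad \pi_1P_3=\pi_1U_2=L_1\SP^2(A),\\
\pi_1U_4^-=H,\qquad \pi_0U_4^-=\SP^2(A)\otimes B .
\end{gather*}
The homotopy sequence of $U_4^-\hookrightarrow P_5^-\twoheadrightarrow P_4^-$ therefore reads
$$L_2\SP^3(A)\to H\to\pi_1P_5^-\to L_1\SP^3(A)\to\SP^2(A)\otimes B .$$
By Theorem \ref{main}, $Q_5$ is the quotient of $\pi_1P_5^-$ by the skew part of $\fg(\pi_1P_3)\fg$. This product factors through the map $A\otimes\pi_1U_2\otimes A\to\pi_1U_4$ induced by multiplication. Composing that map with the projection onto $\pi_1U_4^-=H$ gives the asserted sequence.
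\end{proof}

We close the section with a family for which Theorem \ref{main} can be evaluated in every degree.

\begin{theorem}\label{elem}
Let $G=(\Z/p)^d$, where $p$ is an odd prime. For every free presentation of $G$,
$$
Q_n\cong\begin{cases}L_1\SP^3(G)\cong(\Z/p)^{(d^3-d)/3},&4\leq n\leq p+2,\\ 1,&n\geq p+3.\end{cases}
$$
\end{theorem}

\begin{proof}
By Theorem \ref{main}, $Q_n\cong\Sigma_n(G)^-$, so we may take $F$ free on $x_1,\dots,x_d$. Let $\fm$ be the augmentation ideal of $\Z[F_{ab}]$, and let $\fj=(x_1^p-1,\dots,x_d^p-1)$. By Proposition \ref{hopf}, $\Pi_n(F_{ab})=0$. Thus the kernel of $\ff^n\to\fm^n$ lies in $\fr(n)$, and
\begin{equation}\label{comm}
\Sigma_n(G)=\frac{\fj\cap\fm^n}{\fj\fm^{n-1}+\fm^2(\fj\cap\fm^{n-2})}.
\end{equation}
This is a finitely generated module annihilated by $\fm^2$, and a $p$-group by Proposition \ref{hopf}(ii). By flatness, it may be computed in the completion $S$ of $\Z[F_{ab}]$ at $(p,\fm)$. We keep the same letters for the extended ideals.

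By \cite{LT}, the formal multiplicative group over $\Z_p$ has a coordinate $t$ in which the $p$th power map is $t\mapsto pt+t^p$. Inversion is the unique series $-t+\cdots$ commuting with this map, so it is $t\mapsto-t$. Hence
$$S=\Z_p[[t_1,\dots,t_d]],\quad \fm=(t_1,\dots,t_d),\quad \fj=(f_1,\dots,f_d),\quad t_i^*=-t_i,$$
where $f_i=pt_i+t_i^p$. Let $\fw$ be the ideal generated by the forms $\omega_{ij}=t_i^pt_j-t_it_j^p$. We have
\begin{equation}\label{omega}
t_jf_i-t_if_j=\omega_{ij},\qquad t_i^pf_j-t_j^pf_i=p\,\omega_{ij}.
\end{equation}
So $\fw\subseteq\fj$. Each homogeneous component of $\fw$ is spanned by differences of monomials, so $S/\fw$ has no $p$-torsion. We claim that
\begin{equation}\label{claim}
\fj\cap\fm^n=\fj\fm^{n-1}+(\fw\cap\fm^n).
\end{equation}

It suffices to show, for $0\leq k<n-1$, that every $u\in\fm^n\cap(\fj\fm^k+\fw)$ lies in $\fj\fm^{k+1}+\fw$. Write $u\equiv\sum b_if_i$ modulo $\fj\fm^{k+1}+\fw$, with forms $b_i$ of degree $k$. Comparing terms of degree $k+1$ gives $p\sum b_it_i\in\fw$, and hence $\sum b_it_i\in\fw$. The Koszul relations generate all relations among the $t_i$. So, in the standard basis $e_1,\dots,e_d$ of $S^d$, the vector $\sum b_ie_i$ is a combination of the vectors $t_i^pe_j-t_j^pe_i$ and $t_je_i-t_ie_j$. By (\ref{omega}), $\sum b_if_i\in\fw$. This proves (\ref{claim}).

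By (\ref{comm}) and (\ref{claim}), $\Sigma_n(G)$ is a quotient of $(\fw\cap\fm^n)/\fm^2(\fw\cap\fm^{n-2})$. Since $\fw$ is generated in degree $p+1$, this module is zero for $n\geq p+3$.

For $4\leq n\leq p+2$ the module is concentrated in degrees $p+1$ and $p+2$, and its skew part is spanned by the products $t_k\omega_{ij}$. In particular, $\Sigma_n(G)^-\to\Sigma_4(G)^-$ is onto. By (\ref{omega}), $p\,t_k\omega_{ij}\in\fj\fm^{p+1}\subseteq\fj\fm^{n-1}$. Also $t_k\omega_{ij}+t_i\omega_{jk}+t_j\omega_{ki}=0$. So $\Sigma_n(G)^-$ has order at most $p^e$, where
$$e=d\binom d2-\binom d3=\frac{d^3-d}3 .$$
On the other hand, $L=\gamma_3(F)/\gamma_4(F)$ is a direct summand of rank $e$ in $\ff^3/\ff^4$, and so $\Sigma_4(G)^-\cong Q_4=pL/p^2L\cong(\Z/p)^e$. Hence $Q_n\cong Q_4$, which is $L_1\SP^3(G)$ by Theorem \ref{n4}.
\end{proof}

\section{Limits}

By Theorem \ref{main}, only the $2$-component of $Q_n$ can vary with the presentation. Its variation is governed by the elementary abelian $2$-group
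$$
T_n(G):=\widehat H^0(\Z/2,\,\fg/\fg^{n-2})=\frac{\{a\in P\mid a^*=a\}}{\Z\cdot1+\{b+b^*\mid b\in P\}},\qquad P=\Z[G]/\fg^{n-2}.
$$
Put $\fa=\fr+\ff^{n-2}$, so that $P=\Z[F]/\fa$ and $\frf+\ff^n=\ff\fa\ff$. For an element $w$ of a free group, the right partial derivatives $w_x$ are defined by $w-1=\sum(x-1)w_x$, where $x$ runs over the basis.

\begin{theorem}\label{stab}
Let $Y$ be a set, $\Phi=F*F(Y)$, and $N$ the normal closure of $Y$ in $\Phi$. Then
$$Q_n(\Phi,RN)\cong Q_n(F,R)\times\bigoplus_{y\in Y}T_n(G).$$
The second factor is the intersection of $Q_n(\Phi,RN)$ with the image of $N$, and it is central in $\Phi/[RN,RN,\Phi]\gamma_n(\Phi)$.
\end{theorem}

\begin{proof}
A tilde will refer to the presentation $G\cong\Phi/\tilde R$, where $\tilde R=RN$. We have $\Phi=N\rtimes F$, and $M=N/N'$ is the free right $\Z[F]$-module on $Y$. The preimage of $M\fa$ in $N$ is
$$B=[N,\tilde R]\,[N,\underbrace{\Phi,\dots,\Phi}_{n-2}].$$
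Put $H=[B,\Phi]$. The image of $H$ in $M$ is $M\fa\ff$.

We first show that $\tilde K_n=HK_n$. Write $K_n=[S,F]$ with $S=R'\gamma_{n-1}(F)$, and similarly $\tilde K_n=[\tilde S,\Phi]$. Clearly $B\leq\tilde S$. In $\Phi/B=(M/M\fa)\rtimes F$, the images of $\tilde R'$ and $\gamma_{n-1}(\Phi)$ are $R'$ and $\gamma_{n-1}(F)$. Hence $\tilde S=BS$. The three subgroup lemma gives $[N,\tilde S]\leq H$. Modulo $H$, then, $B$ is central and $S$ commutes with $N$. Thus $\tilde K_n=HK_n$, and
$$\Phi/\tilde K_n=(N/H)\rtimes(F/K_n).$$

Next we compute $C=N'H/H$. Let $N_0=[N',\Phi][B,N]\leq H\cap N'$. The group $B/N_0$ is a $\Z[F]$-module, and every element of $H/N_0=(B/N_0)\ff$ has the form $\sum_{x\in X}b_x(x-1)$ with $b_x\in B/N_0$. If this element maps to zero in the free module $M$, then so does each $b_x$. In that case each $b_x$ lies in $N'/N_0$, where $F$ acts trivially, and the element is zero. Hence $H\cap N'=N_0$.

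Consequently $C$ is the quotient of $N'/[N',\Phi]=\Lambda^2(M)_F$ by the image of $M\wedge M\fa$. The group $(M\otimes M)_F$ is free abelian on the elements $y\otimes y'f$ with $y,y'\in Y$ and $f\in F$. Passing to $\Lambda^2(M)_F$ imposes the relations $y\wedge y=0$ and $y\wedge y'a=-y'\wedge ya^*$. After ordering $Y$, we obtain
\begin{equation}\label{C}
C\cong\bigoplus_{y<y'}P\ \oplus\ \bigoplus_{y}\frac{P}{\Z\cdot1+\{b+b^*\mid b\in P\}},
\end{equation}
where $a$ in the summand indexed by $y\leq y'$ corresponds to $y\wedge y'a$.

Let $\tilde D=\Phi\cap(1+\tilde\ff\tilde\fa\tilde\ff)$. The inclusion $F\to\Phi$ and the retraction $\rho:\Phi\to F$ show that
$$Q_n(\Phi,\tilde R)=\bigl((\tilde D\cap N)/H\bigr)\rtimes Q_n(F,R).$$
The class of $w\in N$ in $M$ is $\sum_y y\cdot\rho(w_y)$, as one checks on the generators $y^f$. If $w\in\tilde D$, then $w_y\in\tilde\fa\tilde\ff$, so this class lies in $M\fa\ff$. Therefore $(\tilde D\cap N)/H$ is contained in the central subgroup $C$. It is the kernel of the homomorphism
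$$C\to\tilde\ff^2/\tilde\ff\tilde\fa\tilde\ff=\bigoplus_{z,z'\in X\cup Y}(z-1)P(z'-1),\qquad w\mapsto w-1 .$$
Modulo $\tilde\ff\tilde\fr\tilde\ff$ we have
$$[y,(y')^f]-1\equiv(y-1)f^{-1}(y'-1)-(y'-1)f(y-1).$$
So $y\wedge y'a$ is sent to $(y-1)a^*(y'-1)-(y'-1)a(y-1)$. By (\ref{C}), the kernel is $\bigoplus_yT_n(G)$.
\end{proof}

Consider the category of free presentations of $G$, whose morphisms are the homomorphisms of free groups inducing the identity on $G$. Let $i_1,i_2:F\to F*F$ be the two inclusions. The limit of a group-valued functor $\mathcal F$ on this category is the subgroup of $\mathcal F(F,R)$ on which $\mathcal F(i_1)$ and $\mathcal F(i_2)$ agree (\cite{M}, Lemma 1). The use of partial derivatives below follows Mikhailov's argument for $\fr\ff$ in \cite{M}; the additional ingredient is Theorem \ref{stab}.

\begin{theorem}\label{limit}
For every $G\cong F/R$ and $n\geq3$ there is an exact sequence
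$$1\to\varprojlim\frac{F}{[R,R,F]\gamma_n(F)}\to Q_n(F,R)\to\bigoplus_{x\in X}T_n(G).$$
The following conditions are equivalent:
\begin{itemize}
\item[$(i)$] $\widehat H^0(\Z/2,\,\fg/\fg^{n-2})=0$;
\item[$(ii)$] $Q_n(F,R)$ equals the limit for every free presentation of $G$;
\item[$(iii)$] the isomorphism type of $Q_n(F,R)$ is the same for all free presentations of $G$.
\end{itemize}
\end{theorem}

\begin{proof}
Identify $F$ with $i_1(F)$, and put $y_x=x^{-1}i_2(x)$ for $x\in X$. Then $F*F$ is the presentation $\Phi$ of Theorem \ref{stab}, with $Y=\{y_x\}$. For $w\in F$ let $\delta(w)=w^{-1}i_2(w)\in N$. The class of $w$ lies in the limit exactly when $\delta(w)\in\tilde K_n\cap N=H$.

We have $\delta(uv)=\delta(u)^v\delta(v)$ and $\delta(x)=y_x$, so the class of $\delta(w)$ in $M$ is $\sum_xy_x\cdot w_x$. If $\delta(w)\in H$, then every $w_x$ lies in $\fa\ff$, and so $w\in D(n,\frf)$. Thus the limit is contained in $Q_n$.

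For any $w\in D(n,\frf)$, we have $\delta(w)\in\tilde D\cap N$. By Theorem \ref{stab}, $\delta$ induces a map from $Q_n$ to the central subgroup $\bigoplus_xT_n(G)$ of $\Phi/\tilde K_n$. By centrality this map is a homomorphism, and its kernel is the limit.

The implications $(i)\Rightarrow(ii)\Rightarrow(iii)$ are now clear. If $T_n(G)\neq0$, Theorem \ref{stab} gives presentations for which $Q_n$ has arbitrarily large cardinality, so $(iii)$ fails.
\end{proof}

The involution acts as $-1$ on $\fg/\fg^2=G_{ab}$, so $T_4(G)=\Tor(G_{ab},\Z/2)$. Hence the hypothesis of \cite{MP1} is necessary for $Q_4\cong L_1\SP^3(G_{ab})$ to hold for all presentations of $G$.

In degree five that hypothesis is no longer sufficient for independence of the presentation. Let $G$ be free abelian on $x_1,x_2$, and put $t_i=x_i-1$. In $\fg/\fg^3$ we have $t_i^*=-t_i+t_i^2$. The symmetric elements are spanned by $t_1^2,\ t_1t_2,\ t_2^2$, and the elements $b+b^*$ by $t_1^2,\ 2t_1t_2,\ t_2^2$. Thus $T_5(G)=\Z/2$, and each redundant generator added to a presentation of $G$ adds a direct factor $\Z/2$ to $Q_5$.

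\begin{thebibliography}{99}

\bibitem{BP} L. Bartholdi and I. B. S. Passi: Lie dimension subrings, {\it Internat. J. Algebra Comput.} {\bf 25} (2015), 1301--1325.

\bibitem{DP} A. Dold and D. Puppe: Homologie nicht-additiver Funktoren. Anwendungen, {\it Ann. Inst. Fourier} {\bf 11} (1961), 201--312.

\bibitem{Gruenberg} K. W. Gruenberg: Residual properties of infinite soluble groups, {\it Proc. London Math. Soc.} (3) {\bf 7} (1957), 29--62.

\bibitem{CKG} C. K. Gupta: The free centre-by-metabelian groups, {\it J. Austral. Math. Soc.} {\bf 16} (1973), 294--299.

\bibitem{Gupta} N. Gupta: {\it Free Group Rings}, Contemporary Mathematics {\bf 66}, Amer. Math. Soc., 1987.

\bibitem{GHL} N. D. Gupta, T. C. Hurley and F. Levin: On the lower central factors of free centre-by-metabelian groups, {\it J. Austral. Math. Soc.} {\bf 38} (1985), 65--75.

\bibitem{HMP} M. Hartl, R. Mikhailov and I. B. S. Passi: Dimension quotients, {\it J. Indian Math. Soc.}, Special Centenary Volume (2007), 63--107.

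\bibitem{Kock} B. K\"ock: Computing the homology of Koszul complexes, {\it Trans. Amer. Math. Soc.} {\bf 353} (2001), 3115--3147.

\bibitem{Kuzmin} Yu. V. Kuz'min: On elements of finite order in free groups of some varieties, {\it Mat. Sb.} {\bf 119} (1982), 119--131.

\bibitem{Lazard} M. Lazard: Sur les groupes nilpotents et les anneaux de Lie, {\it Ann. Sci. \'Ecole Norm. Sup.} (3) {\bf 71} (1954), 101--190.

\bibitem{LT} J. Lubin and J. Tate: Formal complex multiplication in local fields, {\it Ann. of Math.} {\bf 81} (1965), 380--387.

\bibitem{M} R. Mikhailov: Dimension quotients as boundary limits: the general case, arXiv:2608.22327.

\bibitem{MP1} R. Mikhailov and I. B. S. Passi: Generalized dimension subgroups and derived functors, {\it J. Pure Appl. Algebra} {\bf 220} (2016), 2143--2163.

\bibitem{MP2} R. Mikhailov and I. B. S. Passi: Free group rings and derived functors, arXiv:1605.08196.

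\bibitem{Sjogren} J. A. Sjogren: Dimension and lower central subgroups, {\it J. Pure Appl. Algebra} {\bf 14} (1979), 175--194.

\bibitem{Stohr} R. St\"ohr: On elements of order four in certain free central extensions of groups, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 106} (1989), 13--28.

\bibitem{T} A. Tursunbaev: Plotkin's conjectures and the classification of dimension quotients, arXiv:2612.21283.

\end{thebibliography}
\end{document}
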